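\documentclass[onecolumn,aps,pre]{revtex4}
\usepackage{amsmath,amssymb,bm}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent\emph{Proof.}\ }
\newcommand{\done}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Wobbling Kinks in the $\phi^4$ Model:\\
A Justified Reduction, a Missing Force and a New Family of Windows}
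\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reduced models of kink interactions in the $\phi^4$ equation keep track of positions and shape modes. Kevrekidis and Goodman asked for a reduction that also accounts for radiation and that can be justified mathematically. We provide one for any number of well-separated kinks and antikinks, with no symmetry assumption. It is an explicit dissipative system of ordinary differential equations without fitted parameters. For shape modes of small amplitude $\eps$, we prove an error bound up to times of order $\eps^{-2}$, over which the kinks move a finite distance and the modes can lose a finite fraction of their energy. The system contains a radiative force that oscillates with the separation and does not decay with it. As a consequence, the two-mode variational model is wrong at leading order in this regime, even after its well-known typo is corrected. The same force temporarily binds a kink to an antikink and produces a geometric sequence of velocity windows. Collisions at separations of order one are not covered.
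\end{abstract}

\maketitle

\section{Curtain Raiser: Two Clocks on a Beam}

In 1665 Huygens noticed that two pendulum clocks hanging from one beam lock their rhythms together. He first suspected the air between them. Only afterwards did he trace this ``sympathy'' to tiny motions of the common support~\cite{huygens}.

A $\phi^4$ kink also carries a clock, namely its internal vibration. In the usual reduced models, two such clocks communicate through the exponentially small tails of their profiles. Yet they too have a common support. Each one shakes the surrounding field, and in one dimension the resulting waves do not weaken as they travel. We will compute this effect and prove that, once it is included, the reduced equations do approximate the field. First, some history.

\section{First Tails, Then Shape Modes, Then a Plea}

The $\phi^4$ model is
\begin{equation}\label{pde}
u_{tt}=u_{xx}-V'(u),\qquad V(u)=\tfrac12(1-u^2)^2 .
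\end{equation}
Its kink $H=\tanh x$ has mass $M=\int H'^2=4/3$. The linearization about the kink is $L=-\partial_x^2+4+W$, with $W=-6\sech^2x$. It has continuous spectrum $[4,\infty)$, the zero mode $H'$, and the normalized shape mode
\[
Y=\sqrt{3/2}\,\tanh x\,\sech x,\qquad LY=\omega^2Y,\qquad \omega=\sqrt3 .
\]

Manton's momentum balance~\cite{manton} shows that a kink and an antikink at a large distance $d$ attract with force $32e^{-2d}$. Sugiyama~\cite{sugiyama} added the shape mode through a variational ansatz, and Campbell, Schonfeld and Wingate~\cite{csw} explained the two-bounce windows by resonance with that mode. Decades later, Weigel and Takyi~\cite{weigel,takyi} discovered that the success of Sugiyama's equations rested on a misprint. Reviewing the situation, Kevrekidis and Goodman~\cite{kg} made two requests. They asked for a model that includes radiation, and for either an explanation of when the variational method works or a justifiable replacement.

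Much has happened since. Manton, Ole\'s, Roma\'nczukiewicz and Wereszczy\'nski~\cite{morw} regularized the two-mode model and recovered the fractal window pattern numerically. Relativistic refinements followed~\cite{adam}. These models are conservative and come without error bounds. Collisions of wobbling kinks were simulated in~\cite{alonso}. The radiation of a \emph{single} wobbling kink had been computed formally by Manton and Merabet~\cite{mm} and by Barashenkov and Oxtoby~\cite{bo}, and Navarro-Obreg\'on, Nieto and Queiruga~\cite{nnq} built it into a one-kink collective coordinate model.

The rigorous work closest to ours falls into two groups. The first treats one kink with its internal mode. It includes the results of Kowalczyk, Martel and Mu\~noz~\cite{kmm} and of Delort and Masmoudi~\cite{dm} on odd perturbations, and the recent work of Chen, Li and Yang~\cite{cly} on moving kinks. The second treats several kinks without excitation. Jendrej, Kowalczyk and Lawrie~\cite{jkl} and Jendrej and Lawrie~\cite{jl} justified Manton's force for pairs and clusters at the threshold energy, and Moutinho~\cite{moutinho} studied two slow $\phi^6$ kinks. We know of no earlier theorem in which several kinks, their shape modes and their radiation all act at leading order.

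\section{Enter the Radiation: A Model and a Theorem}

Given positions $X_1<\dots<X_N$, set $\sigma_j=(-1)^{N-j}$ and
\[
H_j=\sigma_jH(x-X_j),\quad Z_j=H_j',\quad Y_j=\sigma_jY(x-X_j),\quad
U=1+\sum_j(H_j-\sigma_j).
\]
Thus $U$ is a chain of alternating kinks and antikinks. We describe fields close to $U+2\re\sum_j z_je^{-i\omega t}Y_j$, with slowly varying $X_j\in\mathbb R$ and $z_j\in\mathbb C$. The mechanism is as follows.
\begin{itemize}
\item Kink $j$ emits waves of frequency $\Omega=2\omega$ and wavenumber $k=2\sqrt2$, with amplitude proportional to $z_j^2$.
\item These waves cross the other kinks without reflection, acquiring only a phase.
\item They interfere with the waves emitted there. This changes both the energy and the momentum that each kink gives away.
\end{itemize}

To write the equations, we need the constants
\begin{equation}\label{constants}
\gamma=\frac{27\pi^2}{8\sinh^2(\sqrt2\pi)}\approx0.0184,\qquad \alpha=\arccos\tfrac13,
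\end{equation}
and a real constant $\nu$, the nonlinear frequency shift of one kink, given by the integral~\eqref{nu}. Let $d_j=X_{j+1}-X_j$, with $d_0=d_N=\infty$, and let $\theta_j=kX_j-j\alpha$. For $0\le j\le N$, the right-moving and left-moving waves in the $j$th gap are measured by
\[
A_j=\sum_{l\le j}z_l^2e^{-i\theta_l},\qquad B_j=\sum_{l>j}z_l^2e^{i\theta_l},
\]
and the pressure in that gap is
\begin{equation}\label{pressure}
p_j=-32e^{-2d_j}-24e^{-d_j}\re(z_j\bar z_{j+1})+16\gamma\left(|A_j|^2+|B_j|^2\right).
\end{equation}
The reduced model reads
\begin{equation}\label{model}
\begin{aligned}
M\ddot X_j&=p_{j-1}-p_j,\\
2i\omega\dot z_j&=\nu|z_j|^2z_j-12\left(e^{-d_{j-1}}z_{j-1}+e^{-d_j}z_{j+1}\right)
-4ik\gamma\,\bar z_j\left(e^{i\theta_j}A_j+e^{-i\theta_j}B_j\right).
\end{aligned}
\end{equation}
For $z=0$ it is Manton's law, and for $N=1$ it gives the damping rate of~\cite{mm}. It is dissipative, since
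\[
\frac{d}{dt}\sum_j|z_j|^2=-\frac{2k\gamma}{\omega}\left(|A_N|^2+|B_0|^2\right).
\]
All its terms are in balance when $z\sim\eps$, $\dot X\sim\eps^2$, $e^{-d_j}\sim\eps^2$ and $t\sim\eps^{-2}$. The theorem covers this regime, as well as much larger separations.

Pairs of functions are written $\bm f=(f,\tilde f)$. An unadorned $\|\cdot\|$ is the norm of $\cE=H^1\times L^2$, and $\la f,h\ra=\int fh\,dx$, without conjugation.

\begin{theorem}\label{main}
Fix $N\ge2$ and $K\ge1$. There are $\delta_0,C>0$ with the following property. Let $0<\eps<1$, and let $(X^\circ,z^\circ)$ solve~\eqref{model} on $[0,t_*]$, where $t_*\le K\eps^{-2}$, with
\begin{equation}\label{hyp}
|z_j^\circ|\le K\eps,\qquad|\dot X_j^\circ|\le K\eps^2,\qquad e^{-d_j^\circ}\le K\eps^2 .
\end{equation}
Let $u$ solve~\eqref{pde} with initial data
\begin{equation}\label{data}
(u,u_t)|_{t=0}=\Big(U,-\sum_j\dot X_j^\circ(0)Z_j\Big)+2\re\sum_jz_j^\circ(0)\,(1,-i\omega)Y_j+\bm f,
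\end{equation}
where the profiles are centered at $X^\circ(0)$, and $\bm f\in\cE$ is real with $\la\tilde f,Z_j\ra=0$ for all $j$. Set
\[
\Delta=1+X_N^\circ(0)-X_1^\circ(0),\qquad \delta=(\eps\Delta)^{1/2}+\eps^{-3/2}\|\bm f\| .
\]
If $\delta\le\delta_0$, then there are $C^1$ functions $X(t)$, $z(t)$ such that, on $[0,t_*]$,
\begin{gather}
|X-X^\circ|+\eps^{-2}|\dot X-\dot X^\circ|+\eps^{-1}|z-z^\circ|\le C\delta,\label{concl1}\\
\Big\|u(t)-U-2\re\sum_jz_je^{-i\omega t}Y_j\Big\|_{L^\infty}\le C\delta\eps^{3/2},\label{concl2}
\end{gather}
where the profiles are now centered at $X(t)$.
\end{theorem}

The choice $\bm f=0$ is allowed, so the plain superposition of kinks and shape modes needs no preparation. The condition on $\tilde f$ only prevents the perturbation from changing the initial velocities. For $\bm f=0$ and gaps of order $\log(1/\eps)$, the error is $O(\sqrt{\eps\log(1/\eps)})$. It tends to zero for any chain of length $o(1/\eps)$.

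Before giving the proof, we draw some consequences.

\section{The Sympathy of a Wobbling Pair: A Pendulum and Its Windows}

Take $N=2$, $X_2=-X_1=d/2$ and $z_1=\pm z_2$. Both choices of sign are preserved by~\eqref{model}. With $n=|z_1|^2$, $\theta=kd-\alpha$ and $c=4k\gamma/\omega$, the model becomes
\begin{equation}\label{pair}
\ddot d=-48e^{-2d}\mp36\,ne^{-d}-48\gamma n^2\cos\theta,\qquad
\dot n=-cn^2(1+\cos\theta).
\end{equation}
Depending on its separation, the pair is damped twice as fast as an isolated kink, or not at all at this order. These are analogues of Dicke's super- and subradiance~\cite{dicke}, and the oscillating force is an analogue of optical binding~\cite{burns}.

We focus on distant pairs. By a \emph{distant family} we mean data~\eqref{data} with $N=2$, $z_1^\circ(0)=z_2^\circ(0)=\eps$ and $X_2^\circ=-X_1^\circ$, whose initial separation $d_{\rm in}$ satisfies, as $\eps\to0$,
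\[
d_{\rm in}-2\log(1/\eps)\to\infty,\qquad \eps d_{\rm in}\to0,\qquad \|\bm f\|=o(\eps^{3/2}).
\]
The phase $\theta_{\rm in}=kd_{\rm in}-\alpha$ is held fixed modulo $2\pi$, and the initial relative velocity is $\lambda\eps^2$ with $\lambda$ fixed.

In the variables $\tau=\eps^2t$, $\bar d=d-d_{\rm in}$ and $\bar n=n/\eps^2$, the exponential terms of~\eqref{pair} tend to zero. The limit is the globally solvable system
\begin{equation}\label{far}
\bar d_{\tau\tau}=-48\gamma\bar n^2\cos\theta,\qquad \bar n_\tau=-c\bar n^2(1+\cos\theta),\qquad\theta=\theta_{\rm in}+k\bar d,
\end{equation}
with $(\bar d,\bar d_\tau,\bar n)=(0,\lambda,1)$ at $\tau=0$. By continuous dependence, \eqref{hyp} holds on any bounded interval of $\tau$ with a suitable $K$. Theorem~\ref{main} then shows that the separation $X_2-X_1$ \emph{of the field} satisfies
\begin{equation}\label{limit}
(X_2-X_1)(\tau/\eps^2)-d_{\rm in}\longrightarrow\bar d(\tau)\quad\text{in $C^1$ on bounded intervals of $\tau$.}
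\end{equation}

\begin{corollary}\label{fail}
For a distant family released from rest, the limit in~\eqref{limit} is $\bar d=-24\gamma\tau^2\cos\theta_{\rm in}+O(\tau^3)$. In particular, the kink and antikink initially repel when $\cos\theta_{\rm in}<0$. If $d_{\rm in}\ge10\log(1/\eps)$, the correctly computed two-mode variational model predicts a displacement $O(\eps^5)$ over the same times.
\end{corollary}

\pf The expansion follows from~\eqref{far}. The variational model uses the ansatz $U+A(Y_1+Y_2)$ with $X_2=-X_1=X$. Its Lagrangian is
\[
\dot X^2\int(H'+AY')^2+\dot A^2-2\int\left[\tfrac12(H'+AY')^2+V(H+AY)\right],
\]
plus overlap terms. While $|2X-d_{\rm in}|\le1$, the overlap terms and their derivatives are $O(\eps^9)$. Energy conservation keeps $A$, $\dot A$ and $\dot X$ of size $O(\eps)$. The equation for $X$ is
\[
\frac{d}{dt}\Big[2\dot X\int(H'+AY')^2+O(\eps^9)\Big]=O(\eps^9).
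\]
Two integrations over a time $O(\eps^{-2})$ give the claim. \done

The regularized model of~\cite{morw} uses the same ansatz in different coordinates, so the corollary applies to it too. Our next result shows that radiation can hold the pair together for any number of oscillations.

\begin{corollary}\label{windows}
Let $\theta_{\rm in}=-\pi/2$ and $\kappa=9k/(8\gamma)\approx172.6$. There are numbers $\infty=\lambda_0>\lambda_1>\lambda_2>\cdots\to0$, with
\[
\lim_{m\to\infty}\frac{\lambda_{m+2}}{\lambda_m}=\exp\left(-\frac{2\pi}{\sqrt{4\kappa-1}}\right)\approx0.787,
\]
such that for $\lambda_{m+1}<\lambda<\lambda_m$ the limit $\bar d$ in~\eqref{limit} reverses direction exactly $m$ times. It then tends to $+\infty$ if $m$ is even and to $-\infty$ if $m$ is odd, with a speed that is eventually bounded away from zero.
\end{corollary}

\pf Set $\varphi=\theta+\pi/2$ and $ds=c\bar n\,d\tau$. Since $1/\bar n$ grows at most linearly, $s\to\infty$ as $\tau\to\infty$. With primes denoting $d/ds$, system~\eqref{far} becomes a pendulum with negative friction:
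\[
\varphi''-(1+\sin\varphi)\varphi'+\kappa\sin\varphi=0,\qquad \varphi(0)=0,\quad\varphi'(0)=k\lambda/c .
\]
The energy $h=\frac12\varphi'^2+\kappa(1-\cos\varphi)$ satisfies $h'=(1+\sin\varphi)\varphi'^2$, so it increases strictly along nonconstant orbits. The origin is a focus with eigenvalues $(1\pm i\sqrt{4\kappa-1})/2$. The points $(\pm\pi,0)$ are saddles with $h=2\kappa$.

Each saddle has one stable branch inside $\{h<2\kappa,\ |\varphi|<\pi\}$. By the monotonicity of $h$, this branch spirals into the origin in backward time. Let $q_\pm<2\sqrt\kappa$ be the speed at its last crossing of $\varphi=0$.

Consider an orbit leaving $\varphi=0$ toward $\pm\pi$. If its speed exceeds $q_\pm$, it passes the saddle. From then on $h>2\kappa$, so it never turns. If its speed is below $q_\pm$, it turns exactly once and returns to $\varphi=0$, because both terms of $\varphi''$ point toward the origin on the way back. The return speed is a continuous increasing function $\rho_\pm$ of the departure speed. It tends to $0$ at $0$, and its limit at $q_\pm$ is at least $2\sqrt\kappa$. Hence the range of $\rho_\pm$ contains $(0,q_\mp]$.

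The thresholds for $\varphi'(0)$ are therefore
\[
q_+>\rho_+^{-1}(q_-)>\rho_+^{-1}\rho_-^{-1}(q_+)>\cdots,
\]
and multiplication by $c/k$ gives $\lambda_1,\lambda_2,\dots$. These are the crossings of the two spirals with a half-axis, so linearization at the focus gives the limiting ratio.

Finally, $\varphi'^2\ge2(h-2\kappa)$ and $\bar n'=-(1+\sin\varphi)\bar n$. Thus $\bar n^2(h-2\kappa)$ is nondecreasing. Once $h>2\kappa$, this bounds $|\bar d_\tau|=(c/k)\bar n|\varphi'|$ from below. \done

For any fixed $m$ and small $\eps$, the field thus makes $m$ reversals and then travels any prescribed distance, outward or inward according to the parity of $m$. These windows differ from those of~\cite{csw}: the reversals occur while the kinks are far apart.

\section{The Building Blocks: Sources, Overlaps and Fronts}

The proof combines several known devices. We use localized momenta as in~\cite{manton,jkl,jl}, the Fermi golden rule analysis of Soffer and Weinstein~\cite{sw}, and a quadratic correction in the spirit of Shatah~\cite{shatah}. The main difficulty is that the radiation eventually holds as much energy as the shape modes. It cannot be left in the remainder and must be constructed.

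\subsection{The field of one wobbling kink}

The scattering states of $L$ are $\fm(x,\xi)e^{i\xi x}$, with eigenvalue $4+\xi^2$, where
\[
\fm(x,\xi)=\frac{3\tanh^2x-3i\xi\tanh x-1-\xi^2}{(1+i\xi)(2+i\xi)} .
\]
We have $\fm(-\infty,\xi)=1$, and $T(\xi)=\fm(+\infty,\xi)$ has modulus one. Write $J=\fm(x,k)e^{ikx}$ and
\[
T=T(k)=\tfrac13(1+\sqrt2\,i)^2=-e^{-i\alpha}.
\]

The shape mode drives the field through the odd function $P=HY^2$. The responses at frequencies $0$ and $\Omega$ are
\[
G_0=\left(3\tanh x-\tfrac92x\right)\sech^2x,\qquad
G(x)=-\frac{3i}{kT}\int J(\max(x,y))\,J(-\min(x,y))\,P(y)\,dy .
\]
They are odd and solve $LG_0=-12P$ and $(L-\Omega^2)G=-6P$. As $x\to+\infty$, we have $G=ge^{ikx}+O(e^{-2x})$, also after differentiation, with $g=3i\la P,J\ra/k$.

To evaluate $g$, let $I_n=\int e^{ikx}\sech^nx\,dx$. Then
\[
I_2=\frac{\pi k}{\sinh(\sqrt2\pi)},\qquad I_4=2I_2,\qquad I_6=\tfrac{12}5I_2,\qquad
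\int e^{ikx}\tanh x\sech^nx\,dx=\frac{ik}{n}I_n .
\]
Hence $\int e^{ikx}\tanh^nx\,\sech^2x\,dx$ equals $0$, $-\frac35I_2$ and $-\frac{ik}{10}I_2$ for $n=3,4,5$. This gives
\begin{equation}\label{g}
g=\frac{3\pi(1+\sqrt2\,i)}{k\sinh(\sqrt2\pi)},\qquad |g|^2=\gamma,\qquad
g\la P,J\ra=-\frac{ik\gamma}{3}\,T,\qquad \im\la P,G\ra=-\frac{k\gamma}3 .
\end{equation}
The last identity comes from multiplying the equation for $G$ by $\bar G$ and integrating the imaginary part. The value of $|g|$ agrees with~\cite{mm,nnq}.

With $\mu=6\la P,Y\ra$, the equations for $G$ and $G_0$ give $\la G,Y\ra=\mu/9$ and $\la G_0,Y\ra=-2\mu/3$. The remaining constant in~\eqref{model} is
\begin{equation}\label{nu}
\nu=12\la P,G_0+\re G\ra+6\int Y^4 .
\end{equation}

\subsection{Many kinks and their overlaps}

From now on, implicit constants depend only on $N$ and $K$. We take $\delta_0$ small, which makes $\eps$ small. Let $\ell=\log(1/\eps)$ and $x_j=X_j^\circ(0)$. Note that $\ell\lesssim\Delta$. We call $X$ \emph{admissible} if $|X_j-x_j|\le K^2+1$ for all $j$, and we consider only such positions.

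Introduce the fixed points
\[
y_0=x_1-\ell,\qquad y_j=\tfrac12(x_j+x_{j+1})\quad(0<j<N),\qquad y_N=x_N+\ell .
\]
They lie at distance at least $\ell-O(1)$ from every kink. The points $y_1,\dots,y_{N-1}$ divide the line into cells $\cC_j\ni X_j$. Let $\vartheta$ be a smooth step, equal to $0$ for $x\le-1$ and to $1$ for $x\ge1$. Set
\[
\chi_j=\vartheta(x-y_{j-1})-\vartheta(x-y_j),\qquad
\varpi=\sum_{j=1}^N\sech\frac{x-x_j}2+\sum_{j=0}^N\sech\frac{x-y_j}2 .
\]
The weight satisfies $|\varpi'|\le\varpi/2$ and $|Y_j|+|Z_j|\lesssim\varpi^2$.

Write $W_j=W(x-X_j)$, $P_j=\sigma_jP(x-X_j)$ and
\[
L_X=-\partial_x^2+4+\sum_jW_j,\qquad E=U''-V'(U),\qquad\cV=V''(U)-4-\sum_jW_j .
\]
On $\cC_j$ we have $U=H_j+\sum_{l\ne j}s_l$. Here $s_l=O(e^{-2|x-X_l|})$ is the deviation of $H_l$ from its limit $c_l=\pm1$ on the side facing $\cC_j$. Therefore
\[
E=-W_j\sum_{l\neq j} s_l+O\Big(\sum_{l\ne j} s_l^2\Big),\qquad
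\cV=12\sum_{l\ne j}(H_j-c_l)s_l+O\Big(\sum_{l\ne j} s_l^2\Big).
\]
Between $X_j$ and a neighbor $X_l$, the factor $H_j-c_l$ is $O(e^{-2|x-X_j|})$. Since $e^{-d_j}\lesssim\eps^2$, integrating products of exponentials gives, for $l\ne j$,
\begin{equation}\label{overlap}
\begin{gathered}
\|E\|_\infty+\|\cV\|_\infty\lesssim\eps^4,\qquad \|E\|_2\lesssim\eps^4\ell^{1/2},\\
\|Y_lY_j\|_1\lesssim\eps^2\ell,\qquad\|Y_lY_j\|_2\lesssim\eps^2\ell^{1/2},\qquad\|W_lY_j\|_{L^1\cap L^2}\lesssim\eps^2 .
\end{gathered}
\end{equation}
The last three bounds also hold for derivatives of the profiles. Incidentally, $\la E,Y_j\ra$ is, up to a constant factor, the coefficient that carried Sugiyama's misprint. It is $O(e^{-2d})$, whereas the misprinted version has order $e^{-d}$.

One overlap is needed exactly. From $Y=\sqrt6\,e^{-x}+O(e^{-3x})$ and $\int WYe^{-x}dx=2\sqrt6$ we obtain
\begin{equation}\label{hop}
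\la Y_l,W_lY_j\ra=-12e^{-|X_l-X_j|}+O(\eps^3)\qquad(|l-j|=1).
\end{equation}
Every other $\la Y_i,W_lY_j\ra$ with $l\ne j$ is $O(\eps^3)$.

The wave emitted by kink $l$ and transmitted through the others is
\[
\cG_l=\sigma_lG(x-X_l)\prod_{j>l}\fm(x-X_j,k)\prod_{j<l}\fm(X_j-x,k).
\]
It is bounded, together with its derivatives in $x$ and $X$. On $\cC_j$,
\begin{equation}\label{cell}
\cG_l=O(\eps^2)+\begin{cases}
\sigma_jG(x-X_j),&l=j,\\
\sigma_l\,g\,T^{j-l-1}e^{ik(X_j-X_l)}J(x-X_j),&l<j,\\
-\sigma_l\,g\,T^{l-j-1}e^{ik(X_l-X_j)}J(X_j-x),&l>j,
\end{cases}
\end{equation}
with the error measured in $H^2(\cC_j)$. The state $J$ is orthogonal to $Y$ and $H'$. Using this, the parity of $G$, and~\eqref{g}, we deduce
\begin{equation}\label{Gfacts}
\begin{gathered}
\|(L_X-\Omega^2)\cG_l+6P_l\|_2\lesssim\eps^2,\qquad
\la\cG_l,Z_j\ra=O(\eps),\qquad\la\cG_l,Y_j\ra=\frac\mu9\delta_{jl}+O(\eps),\\
\la\cG_l,P_j\ra=\delta_{jl}\re\la P,G\ra-\frac{ik\gamma}3e^{i|\theta_l-\theta_j|}+O(\eps).
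\end{gathered}
\end{equation}

\subsection{Switching a wave on}

The functions $\cG_l$ extend to infinity, while the true wave has traveled only a finite distance. We will cut them off with exact solutions of the free equation. Let $b(\xi)=(4+\xi^2)^{1/2}$, so that $b(k)=\Omega$. Choose $\psi\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and define
\[
F(t,x)=\frac1{2\pi i}\int\frac{\psi(\xi)}{\xi-i0}\,e^{i(k+\xi)x-ib(k+\xi)t}\,d\xi .
\]
Then $F_{tt}-F_{xx}+4F=0$. Moreover $F(0,x)=\Theta(x)e^{ikx}$, where $\Theta'$ is a Schwartz function, $\Theta(-\infty)=0$ and $\Theta(+\infty)=1$.

\begin{lemma}\label{front}
The following hold uniformly for $t\ge0$.
\begin{itemize}
\item[(a)] $(\partial_t+i\Omega)F$ and $(\partial_x-ik)F$ are bounded in every $H^s$.
\item[(b)] $F$ and each of its derivatives are bounded.
\item[(c)] For $x\le1+t/2$, $F$ and each of its derivatives are $O((1+t+|x|)^{-3})$.
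\end{itemize}
\end{lemma}

\pf Both operators in (a) cancel the pole, so Plancherel's theorem applies.

For (b), the same cancellation shows that it suffices to bound $F$ itself for $t\ge1$. Up to a constant, the phase is $\xi y-t\,O(\xi^2)$, with $y=x-b'(k)t$. Split the integral using $\psi(\sqrt t\,\xi)$. In the inner part, replacing $\psi(\xi)e^{-itO(\xi^2)}$ by $1$ costs $\int_{|\xi|\le t^{-1/2}}(1+t|\xi|)\,d\xi\lesssim1$. What remains is $\Theta(y/\sqrt t)$, which is bounded. In the outer part, the amplitude has supremum and total variation $O(\sqrt t)$. Since $b''\gtrsim1$ on the support, van der Corput's lemma bounds this part by a constant.

For (c), note that $b'>2/3$ on $[k-1,k+1]$. When $x\le t/2$, the derivative of the phase therefore has size at least a constant times $t+|x|$. Repeated integration by parts shows that the functions in (a), and their derivatives, decay rapidly in this region. Now integrate $\partial_x(e^{-ikx}F)$ from $-\infty$, where $F$ vanishes. Enlarging the region by one unit only changes the constants. \done

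\section{Transparency to the Rescue: A Linear Estimate}

Because the kinks are reflectionless, an explicit operator converts the linearized equation into the free one, up to small errors. For a path $X(t)$ and a time interval $I$, define
\begin{gather*}
\cD\bm r=\partial_t\bm r-(\tilde r,-L_Xr),\qquad
\Pi=\sum_j\Pi_j,\qquad \Pi_j=Y_j\la Y_j,\cdot\ra+M^{-1}Z_j\la Z_j,\cdot\ra,\\
\|\bm r\|_{S(I)}=\|\bm r\|_{L^\infty(I;\cE)}+\|r\|_{L^4(I;L^\infty)}+\|\varpi\bm r\|_{L^4(I;\cE)},\qquad
\|\bm h\|_*=\|\bm h\|+\|\bm h\|_{L^1\times L^1}.
\end{gather*}
Scalar operators act on pairs componentwise.

\begin{proposition}\label{linear}
Let $I$ be a compact interval with left endpoint $t_0$ and $|I|\le K\eps^{-2}$. Let $X(t)$ be an admissible $C^1$ path with $|\dot X|\lesssim\eps^2$. Suppose that $\bm r\in C(I;\cE)$ satisfies
\[
\cD\bm r=\bm h_{\rm gen}+\bm h_{\rm loc}+\bm h_{\rm dis}+\sum_{m=\pm1,\pm3}e^{-im\omega t}\bm h_m,
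\]
where both components of $\bm h_{\rm dis}$ lie in the span of the $Y_j$ and $Z_j$. Then, for small $\eps$,
\begin{align*}
\|\bm r\|_{S(I)}\lesssim{}&\|\bm r(t_0)\|+\eps^2|I|\,\|\bm r\|_{S(I)}+\|\Pi\bm r\|_{S(I)}
+\int_I\big(\|\bm h_{\rm gen}\|+\eps\|\bm h_{\rm dis}\|\big)\\
&+\|\varpi^{-1}\bm h_{\rm loc}\|_{L^{4/3}(I;\cE)}
+\eps^{-1}\sum_m\Big(\|\bm h_m(t_0)\|_*+\int_I\|\partial_t\bm h_m\|_*\Big).
\end{align*}
\end{proposition}

\pf \emph{The free equation.} Let $\cU(t)$ be the group of $r_{tt}-r_{xx}+4r=0$ on $\cE$. We first recall why
\begin{equation}\label{strichartz}
\|\cU(t)\bm h\|_{S(\mathbb R)}\lesssim\|\bm h\| .
\end{equation}
On the frequency block $b(\xi)\sim2^a$, van der Corput's lemma bounds $e^{\pm itb(-i\partial_x)}$ from $L^1$ to $L^\infty$ by $C2^{3a/2}|t|^{-1/2}$. The $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality give the bound $C2^{3a/4}$ from $L^2$ to $L^4_tL^\infty_x$. This is summable against one derivative. It also controls the weighted norm for frequencies $|\xi|\le2$. For $|\xi|\ge1$ we have $|b'|\gtrsim1$, so Plancherel's theorem in $t$ gives a bound from $L^2$ to $L^\infty_xL^2_t$. Interpolation with energy conservation then controls the weighted $L^4$ norm. This proves~\eqref{strichartz}.

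Sources in $L^1(I;\cE)$ are handled by Minkowski's inequality. Next, \eqref{strichartz} and its dual bound $\int_I\cU(t-s)\bm h(s)\,ds$ in $S(I)$ by $\|\varpi^{-1}\bm h\|_{L^{4/3}(I;\cE)}$. The Christ--Kiselev lemma~\cite{ck} states that an integral operator bounded from $L^p$ to $L^q$ of Banach-valued functions, with $p<q$, remains bounded when its kernel is restricted to $s<t$. Hence the same bound holds for the Duhamel integral.

Consider now a source $e^{-im\omega s}\bm h$, with $\bm h$ constant, switched on at some time in $I$. The Duhamel integral involves Fourier multipliers bounded by
\[
\min\left(|I|,\ \frac{2}{|b(\xi)\pm m\omega|}\right).
\]
Since $\omega<2<3\omega$, the denominators vanish only at $\xi=\pm\sqrt{23}$, and these zeros are simple. Frequencies away from them contribute $O(\|\bm h\|)$ in $\cE$. Nearby frequencies contribute $O(\eps^{-1}\|\bm h\|_*)$ in $\cE$ and $O(\ell\|\bm h\|_*)$ in $W^{1,\infty}\times L^\infty$. As $|I|^{1/4}\lesssim\eps^{-1/2}$, the $S(I)$ norm is $O(\eps^{-1}\|\bm h\|_*)$. A time-dependent $\bm h$ is a superposition of such sources, because $\bm h(s)=\bm h(t_0)+\int_{t_0}^s\partial_t\bm h$.

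\emph{Removing the kinks.} Define
\[
\cW f(x)=\frac1{2\pi}\int\prod_j\fm(x-X_j,\xi)\,e^{i\xi x}\hat f(\xi)\,d\xi ,
\]
and let $\cW_j$ be the same operator with only the $j$th factor. The eigenfunction expansion of $L$ states that $\cW_j\cW_j^*=1-\Pi_j$ and $\cW_j^*\Pi_j=0$.

The operator $\cW$ is a finite sum of products. Each consists of a monomial in the functions $\tanh(x-X_j)$ and a bounded rational Fourier multiplier with poles at $i$ and $2i$. Each multiplier is convolution with a multiple of the Dirac mass plus a kernel of size $O(e^{-0.9|x|})$. Thus $\cW$, $\cW^*$ and their $X$-derivatives are uniformly bounded in all the norms of the proposition. We claim that
\begin{gather}
\|\cW^*L_X-(4-\partial_x^2)\cW^*\|_{L^2\to L^2}\lesssim\eps^4,\qquad
\|\cW^*Y_j\|_{H^1}+\|\cW^*Z_j\|_{H^1}\lesssim\eps,\label{W1}\\
\|1-\Pi-\cW\cW^*\|_{\cE\to\cE}\lesssim\eps^{3/5}.\label{W2}
\end{gather}

Each factor $\fm_j=\fm(x-X_j,\xi)$ solves $-\fm_j''-2i\xi\fm_j'+W_j\fm_j=0$. The symbol of $L_X\cW-\cW(4-\partial_x^2)$ therefore contains only terms with a factor $\fm_j'\fm_l'$, $j\ne l$. Their coefficients are $O(\eps^4)$, and taking adjoints gives the first bound.

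Let $\{\chi_j^\sharp\}$ be the partition of unity obtained by extending $\chi_1$ and $\chi_N$ by $1$ to infinity. Replacing the other factors by their limits gives
\[
\chi_j^\sharp\cW=\chi_j^\sharp\cW_jT(-i\partial_x)^{j-1}+O(\eps^2).
\]
The functions $(1-\chi_j^\sharp)Y_j$ and $(1-\chi_j^\sharp)Z_j$ are $O(\eps)$ in $H^1$, so the second bound follows by taking adjoints.

For~\eqref{W2}, take a smooth cutoff $\chi_j^\flat$ equal to $1$ within distance $2\ell/3$ of the support of $\chi_j^\sharp$, and vanishing one unit further out. Its support is at distance at least $\ell/3-O(1)$ from the other kinks. The last display therefore holds for $\chi_j^\flat$ with error $O(\eps^{2/3})$. By the decay of the kernels, $\chi_j^\sharp\cW\cW^*(1-\chi_j^\flat)=O(\eps^{3/5})$, and likewise for $\cW_j$. Since $|T(\xi)|=1$, we have, up to errors $O(\eps^{3/5})$,
\[
\chi_j^\sharp\cW\cW^*\approx\chi_j^\sharp\cW_j\cW_j^*\chi_j^\flat\approx\chi_j^\sharp(1-\Pi_j)\approx\chi_j^\sharp(1-\Pi).
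\]
Summation over $j$ proves~\eqref{W2}.

\emph{Conclusion.} The pair $\cW^*\bm r$ solves the free equation. Its source is $\cW^*\cD\bm r$ plus a term of norm $O(\eps^2\|\bm r\|)$, which comes from $\partial_t\cW^*$ and~\eqref{W1}. Also $\|\cW^*\bm h_{\rm dis}\|\lesssim\eps\|\bm h_{\rm dis}\|$. The time dependence of $\cW^*$ in $\cW^*\bm h_m$ is harmless because $\int_I|\dot X|\lesssim1$. The free estimates thus bound $\|\cW^*\bm r\|_{S(I)}$ by the right side of the proposition. Finally, \eqref{W2} gives
\[
\|\bm r\|_{S(I)}\lesssim\|\cW^*\bm r\|_{S(I)}+\|\Pi\bm r\|_{S(I)}+\eps^{3/5-1/2}\|\bm r\|_{S(I)},
\]
and the last term is absorbed on the left. \done

\section{Putting It All Together: Proof of the Theorem}

\subsection{Coordinates for the field}

Finite-energy solutions of~\eqref{pde} are global. While $u$ stays near a chain, the implicit function theorem gives $C^1$ positions $X(t)$ for which $w=u-U$ satisfies $\la w,Z_j\ra=0$ for all $j$. We define velocities through the localized momenta:
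\[
Mv_j=-\int\chi_ju_tu_x\,dx,\qquad\tilde w=u_t+\sum_jv_jZ_j .
\]
Equation~\eqref{pde} becomes
\begin{equation}\label{weq}
\cD\bm w=\Big(\sum_j(\dot X_j-v_j)Z_j,\ \ \sum_j(\dot v_jZ_j-v_j\dot X_jZ_j')+E-\cV w-6Uw^2-2w^3\Big).
\end{equation}

The map $\Psi:\mathbb C\to\mathbb R^2$ given by
\[
\Psi(\zeta)=2\re\left[(1,-i\omega)\zeta+\frac\mu9(1,-i\Omega)\zeta^2\right]-\frac{2\mu}3(|\zeta|^2,0)
\]
is a diffeomorphism near $0$. We define the amplitudes by
\[
\Psi(\zeta_j)=(a_j,\tilde a_j):=\la\bm w,Y_j\ra,\qquad z_j=e^{i\omega t}\zeta_j .
\]
With $\Gamma=\sum_jz_j^2\cG_j$, the first- and second-order parts of the field are
\begin{gather*}
\bm w_1=2\re\sum_j\zeta_j(1,-i\omega)Y_j,\\
\bm w_2=\bm w_0+2\re\left[e^{-i\Omega t}(1,-i\Omega)\Gamma\right],\qquad
\bm w_0=\sum_j|z_j|^2\big(\sigma_jG_0(x-X_j),0\big).
\end{gather*}

Next we cut off the waves. Put $x_+=x-y_N$ and $x_-=y_0-x$. As $x_\pm\to+\infty$, the function $\Gamma$ approaches $\beta_\pm(t)e^{ikx_\pm}$, where $\beta_\pm$ is quadratic in $z$ and smooth in $X$. Let $d\beta_\pm$ be the measure $\dot\beta_\pm\,ds$ together with an atom $\beta_\pm(0)$ at $s=0$. Define
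\begin{gather*}
\bm\Phi(t)=\sum_\pm\int_{[0,t]}e^{-i\Omega s}(F,F_t)(t-s,x_\pm)\,d\beta_\pm(s),\qquad
\bm R=e^{-i\Omega t}(1,-i\Omega)\Gamma-\bm\Phi,\\
\bm Q=U\left(\re R^2-3|R|^2,\ \re(-2i\Omega R^2)\right).
\end{gather*}
Here $\bm R$ is the radiation emitted so far, and $\bm Q$ is its quadratic self-interaction. The remainder $\bm r$ and the local error $e(t)$ are defined by
\begin{equation}\label{decomp}
\bm w=\bm w_1+\bm w_0+2\re\bm R+\bm Q+\bm r,\qquad
\bm\eta=\bm w-\bm w_1-\bm w_2=\bm r+\bm Q-2\re\bm\Phi,\qquad e=\|\varpi\bm\eta\| .
\end{equation}

We argue by continuity. Let $\Lambda$ be the sum of the total variations of $d\beta_\pm$ on $[0,t_1]$, where $t_1\le t_*$. Assume that on this interval
\begin{equation}\label{boot}
X\text{ is admissible},\quad|v_j|\le(K+1)\eps^2,\quad|z_j|\le(K+1)\eps,\quad
\Lambda+\|\bm r\|_{S([0,t_1])}\le\eps^{3/2}.
\end{equation}

The function $\Gamma_c=\Gamma-\sum_\pm\beta_\pm F(0,x_\pm)$ decays rapidly outside $[y_0,y_N]$, an interval of length $O(\Delta)$. Hence
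\begin{equation}\label{Gc}
\|\Gamma_c\|_{H^1}\lesssim\eps^2\Delta^{1/2},\qquad
\|\partial_t\Gamma_c\|_{H^1}\lesssim\Delta^{1/2}(\eps|\dot z|+\eps^2|\dot X|),\qquad
|\dot\beta_\pm|\lesssim\eps|\dot z|+\eps^2|\dot X| .
\end{equation}
We can write
\begin{equation}\label{Rform}
R=e^{-i\Omega t}\Gamma_c-\sum_\pm\int_{[0,t]}e^{-i\Omega s}\left[F(t-s,x_\pm)-e^{-i\Omega(t-s)}F(0,x_\pm)\right]d\beta_\pm(s).
\end{equation}
Lemma~\ref{front} now gives
\begin{equation}\label{Rbounds}
\begin{gathered}
\|\bm R\|\lesssim\eps^2\Delta^{1/2}+(1+t)\Lambda,\qquad\|R\|_{W^{2,\infty}}\lesssim\eps^2+\Lambda,\\
\|\varpi\bm\Phi\|+\|\bm\Phi\|_{\cE[y_0-1,y_N+1]}\lesssim\sum_\pm\int_{[0,t]}\frac{|d\beta_\pm(s)|}{(1+t-s)^2}.
\end{gathered}
\end{equation}
In particular, $\bm r$ belongs to $\cE$, and $\|\varpi\bm\Phi\|$ is $O(\Lambda)$ in every $L^p_t$. For each $I\subset[0,t_1]$ it follows that
\begin{equation}\label{ebounds}
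\|e\|_{L^4(I)}\lesssim\|\bm r\|_{S(I)}+\Lambda+\eps^{5/2},\qquad
e+\|\eta\|_\infty+\|\bm w-\bm w_1\|_{\cE[y_0-1,y_N+1]}\lesssim\eps^{3/2}.
\end{equation}
By H\"older's inequality, $\int e\,dt\lesssim1$ and $\int e^2\,dt\lesssim\eps^2$.

\subsection{The slow equations}

\emph{Positions.} Substitute $u_t=\tilde w-\sum v_lZ_l$ and $u_x=U'+w'$ in the definition of $v_j$. We have $|\chi_jU'-Z_j|\lesssim\eps^2\varpi^2$. Also $\int\chi_j\tilde w_1w_1'=O(\eps^3)$, because $\la Y,Y'\ra=0$. Using~\eqref{ebounds}, we get
\begin{equation}\label{wZ}
\la\tilde w,Z_j\ra=-\int\chi_j\tilde ww'+O(\eps^3)=O(\eps^3+\eps e).
\end{equation}
Differentiating $\la w,Z_j\ra=0$ gives
\[
\la\tilde w,Z_j\ra+\sum_l(\dot X_l-v_l)\la Z_l,Z_j\ra=\dot X_j\la w,Z_j'\ra .
\]
Since $\la w,Z_j'\ra=O(\eps)$, we conclude that
\begin{equation}\label{Xeq}
\dot X_j=v_j+O(\eps^3+\eps e).
\end{equation}

\emph{Velocities.} The local conservation of momentum gives exactly
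\[
M\dot v_j=\hat p_{j-1}-\hat p_j,\qquad
\hat p_j=\int\vartheta'(x-y_j)\left[\tfrac12u_t^2+\tfrac12u_x^2-V(u)\right]dx .
\]
Put $\sigma_0=-\sigma_1$. On $[y_j-1,y_j+1]$, up to an error $O(\eps^3+e)$ in the energy norm,
\[
(u-\sigma_j,u_t)=(\phi_0,0)+2\re\left[e^{-i\omega t}(1,-i\omega)\phi_1+e^{-i\Omega t}(1,-i\Omega)\phi_2\right],
\]
where
\begin{align*}
\phi_0&=-2\sigma_j\left(e^{-2(x-X_j)}+e^{2(x-X_{j+1})}\right),\\
\phi_1&=\sqrt6\,\sigma_j\left(z_je^{-(x-X_j)}+z_{j+1}e^{x-X_{j+1}}\right),\\
\phi_2&=\sigma_jg\left(A_je^{i(kx-j\alpha)}+B_je^{-i(kx-(j+1)\alpha)}\right).
\end{align*}
Terms referring to kink $0$ or $N+1$ are omitted. All three functions are $O(\eps^2)$ on this interval, and $V(u)=2(u-\sigma_j)^2+O(|u-\sigma_j|^3)$. The non-oscillating part of the resulting quadratic expression is
\[
\left(\tfrac12\phi_0'^2-2\phi_0^2\right)+\left(|\phi_1'|^2-|\phi_1|^2\right)+\left(|\phi_2'|^2+k^2|\phi_2|^2\right).
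\]
The three brackets are independent of $x$ and equal the three terms of~\eqref{pressure}. Hence
\begin{equation}\label{veq}
M\dot v_j=p_{j-1}-p_j+\sum_{1\le|m|\le4}e^{im\omega t}s_{jm}(X,z)+O(\eps^5+\eps^2e+e^2),
\end{equation}
where $|s_{jm}|+|\partial_Xs_{jm}|+\eps|\nabla_zs_{jm}|\lesssim\eps^4$.

\emph{Amplitudes.} Differentiate $\la\bm w,Y_j\ra$ using~\eqref{weq}. The motion of $Y_j$ contributes $\dot X_j\la\bm w,Y_j'\ra=O(\eps^4+\eps^2e)$, again by parity. We have $L_XY_j=3Y_j+\sum_{l\ne j}W_lY_j$. With~\eqref{overlap}, \eqref{hop}, \eqref{Xeq} and~\eqref{veq}, this yields
\[
\frac{d}{dt}(a_j,\tilde a_j)=\left(\tilde a_j,\ -3a_j-\mu(2\re\zeta_j)^2-\cN_j\right)+O(\eps^4+\eps e),
\]
where the terms of order $\eps^3$ are
\[
\cN_j=24\re\zeta_j\,\la P_j,w_2\ra+2(2\re\zeta_j)^3\int Y^4-24\sum_{|l-j|=1}e^{-|X_l-X_j|}\re\zeta_l .
\]
The map $\Psi$ was chosen to remove the quadratic term. Indeed, if $\Psi(\zeta)=(a,\tilde a)$, direct substitution gives
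\[
D\Psi(\zeta)[-i\omega\zeta]=\left(\tilde a,\ -3a-\mu(2\re\zeta)^2\right).
\]
Moreover $D\Psi(\zeta)[h]=(2\re h,2\omega\im h)+O(|\zeta||h|)$. Since $\dot\zeta_j=-i\omega\zeta_j+e^{-i\omega t}\dot z_j$, we obtain
\begin{equation}\label{zeq}
2i\omega\dot z_j=e^{i\omega t}\cN_j+O(\eps^4+\eps e).
\end{equation}
Up to $O(\eps^4)$, the non-oscillating part of $e^{i\omega t}\cN_j$ is
\[
\Big(12\la P,G_0\ra+6\int Y^4\Big)|z_j|^2z_j+12\bar z_j\sum_lz_l^2\la\cG_l,P_j\ra-12\sum_{|l-j|=1}e^{-|X_l-X_j|}z_l .
\]
By~\eqref{Gfacts} and~\eqref{nu}, this is the right side of the second equation of~\eqref{model}, again up to $O(\eps^4)$. The other terms have the form $e^{im\omega t}n_{jm}(X,z)$, with $m\ne0$ and $|n_{jm}|+|\partial_Xn_{jm}|+\eps|\nabla_zn_{jm}|\lesssim\eps^3$.

Integrating the absolute values in~\eqref{veq} and~\eqref{zeq}, and using~\eqref{Gc} and~\eqref{Xeq}, we find
\begin{equation}\label{variation}
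|\dot X|+|\dot z|\lesssim\eps^2,\qquad\int_0^{t_1}\big(|\dot z|+|\dot X-v|\big)\lesssim\eps,\qquad
\int_0^{t_1}|\dot v|\lesssim\eps^2,\qquad\Lambda\lesssim\eps^2 .
\end{equation}
Consequently $\|R\|_{W^{2,\infty}}\lesssim\eps^2$, $\|\bm R\|\lesssim1$ and $\|\bm Q\|\lesssim\eps^2$.

\subsection{The remainder}

Call a term \emph{negligible} if its norm in $L^1([0,t_1];\cE)$ is $O(\eps^2\Delta^{1/2})$. We write $\simeq$ for equality up to negligible terms. From~\eqref{overlap}, \eqref{Gfacts}, \eqref{Gc}, \eqref{Rbounds} and~\eqref{variation},
\begin{equation}\label{pieces}
\begin{aligned}
\cD\bm w_1&\simeq2\re\sum_je^{-i\omega t}\Big[(1,-i\omega)(\dot z_jY_j-v_jz_jY_j')+\Big(0,\ z_j\sum_{l\ne j}W_lY_j\Big)\Big],\\
\cD\bm w_0&\simeq\Big(0,-12\sum_j|z_j|^2P_j\Big),\qquad
\cD\bm R\simeq\Big(0,-6\sum_j\zeta_j^2P_j\Big).
\end{aligned}
\end{equation}
The last relation follows from the identity
\[
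\cD\bm R=e^{-i\Omega t}\Big[(1,-i\Omega)\partial_t\Gamma_c+\Big(0,\ (L_X-\Omega^2)\Gamma-\sum_\pm\dot\beta_\pm(F_t+i\Omega F)(0,x_\pm)\Big)\Big]-\Big(0,\sum_jW_j\Phi\Big).
\]

Let $q=2\re R$. We next show that
\begin{equation}\label{Qeq}
\cD\bm Q\simeq(0,-6Uq^2).
\end{equation}
By~\eqref{Gc}, \eqref{Rform} and Lemma~\ref{front}(a,c), the radiation is nearly monochromatic:
\[
\|(\partial_t+i\Omega)R\|_{H^1}+\|R'-ikR\|_{H^1(x>y_N)}+\|R'+ikR\|_{H^1(x<y_0)}\lesssim\eps^2\Delta^{1/2}.
\]
In computing $\cD\bm Q$, we may therefore replace $\partial_tR$ by $-i\Omega R$, at a cost $O(\eps^4\Delta^{1/2})$ in $\cE$. Terms containing $W_j$ or a derivative of $U$ are $O(\eps^4)$. Since $4-4\Omega^2+4k^2=-12$, what remains is
\[
\Big(0,\ U\left[-12\re R^2-12|R|^2-\re(\partial_x^2+4k^2)R^2+3\partial_x^2|R|^2\right]\Big).
\]
The first two terms in the bracket add up to $-6q^2$. For the last two we use
\[
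(\partial_x^2+4k^2)R^2=2(\partial_x\pm2ik)\left[R(R'\mp ikR)\right],\qquad
\partial_x^2|R|^2=2\partial_x\re\left[\bar R(R'\mp ikR)\right].
\]
These are $O(\eps^4\Delta^{1/2})$ in $L^2$ on the two outer half-lines. On $[y_0,y_N]$ they are $O(\eps^4)$ pointwise, which gives the same $L^2$ bound. This proves~\eqref{Qeq}.

Now subtract~\eqref{pieces} and~\eqref{Qeq} from~\eqref{weq}, following~\eqref{decomp}. Put
\[
w_*=w-w_1=w_2+\eta=w_0+q+Q+r,\qquad\|w_*\|_2\lesssim1 .
\]
The terms $E$, $\cV w$ and $v_j\dot X_jZ_j'$ are negligible. The nonlinear terms in the second component of $\cD\bm r$ are the negative of
\begin{equation}\label{five}
6\Big[Uw_1^2-\sum_j(2\re\zeta_j)^2P_j\Big]+6w_1w_*(w_1+w_*)
+\left[2w_1^3+12Uw_1w_2\right]+12Uw_1\eta+\left[6U(w_*^2-q^2)+2w_*^3\right].
\end{equation}
In $L^2$, the first of these five terms is $O(\eps^4\ell^{1/2})$ and the second is $O(\eps^4+\eps^2e)$. Both are negligible.

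We sort everything that is left into the classes of Proposition~\ref{linear}. Take $I\subset[0,t_1]$ with $\tau_I=\eps^2|I|\le1$.

\begin{itemize}
\item \emph{Harmonic terms.} The third term of~\eqref{five}, and the terms $v_jz_jY_j'$ and $z_jW_lY_j$ in~\eqref{pieces}, have frequencies $\pm\omega$ and $\pm3\omega$. Their coefficients satisfy
\[
\|\bm h_m\|_*\lesssim\eps^3,\qquad\|\partial_t\bm h_m\|_*\lesssim\eps^2|\dot z|+\eps|\dot v|+\eps^3|\dot X| .
\]
By~\eqref{variation}, they contribute $O(\eps^2)$.

\item \emph{Localized term.} Since $|w_1|\lesssim\eps\varpi^2$, the fourth term of~\eqref{five} contributes at most a constant times
\[
\eps|I|^{1/2}\|e\|_{L^4(I)}\lesssim\tau_I^{1/2}\|\bm r\|_{S(I)}+\eps^2 .
\]

\item \emph{General terms.} We have $\|w_*-q\|_2\lesssim\eps^2+\|\bm r\|$ and $\|w_*\|_\infty+\|q\|_\infty\lesssim\eps^2+\|r\|_\infty$. The fifth term of~\eqref{five} is thus bounded in $L^2$ by $C(\eps^2+\|\bm r\|)(\eps^2+\|r\|_\infty)$. Its integral over $I$ is at most a constant times
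\[
\eps^2+\tau_I\|\bm r\|_{S(I)}+|I|^{3/4}\|\bm r\|_{S(I)}^2\lesssim\eps^2+\tau_I^{3/4}\|\bm r\|_{S(I)},
\]
where we used~\eqref{boot}. The negligible terms also go into this class.

\item \emph{Discrete terms.} The terms $(\dot X_j-v_j)Z_j$, $\dot v_jZ_j$ and $\dot z_jY_j$ form $\bm h_{\rm dis}$. By~\eqref{variation}, they contribute $O(\eps^2)$.
\end{itemize}

It remains to bound $\Pi\bm r$. By~\eqref{overlap} and~\eqref{Gfacts},
\[
\la\bm w_1+\bm w_2,Y_j\ra=\Psi(\zeta_j)+O(\eps^3\ell),\qquad\la\bm w_1+\bm w_2,Z_j\ra=O(\eps^3).
\]
The definitions of $X$ and $\zeta$, together with~\eqref{wZ}, then give $\|\Pi\bm\eta\|\lesssim\eps^3\ell+\eps e$. With~\eqref{decomp} and~\eqref{Rbounds}, we obtain $\|\Pi\bm r\|_{S(I)}\lesssim\eps^2$. Proposition~\ref{linear} therefore yields
\begin{equation}\label{loop}
\|\bm r\|_{S(I)}\lesssim\|\bm r(\min I)\|+\eps^2\Delta^{1/2}+\tau_I^{1/2}\|\bm r\|_{S(I)} .
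\end{equation}

\subsection{Closing the argument}

Insert the data~\eqref{data} in the definitions of $X$, $z$ and $v$. Using $\la\tilde f,Z_j\ra=0$ and the computation behind~\eqref{wZ}, we find at $t=0$
\[
|X-X^\circ|\lesssim\eps^3+\|\bm f\|,\qquad|z-z^\circ|\lesssim\eps^2+\|\bm f\|,\qquad
|v-\dot X^\circ|\lesssim\eps^3+\eps\|\bm f\| .
\]
Together with~\eqref{Rbounds}, this gives $\|\bm r(0)\|\lesssim\|\bm f\|+\eps^2\Delta^{1/2}=\delta\eps^{3/2}$. In particular, \eqref{boot} holds strictly for small $t_1$.

Choose $\tau_I$ small enough, depending only on $N$ and $K$, to absorb the last term of~\eqref{loop}. A bounded number of such intervals covers $[0,t_1]$. Iterating, and using~\eqref{ebounds}, we get
\begin{equation}\label{rfinal}
\|\bm r\|_{S([0,t_1])}+\|e\|_{L^4}\lesssim\delta\eps^{3/2},\qquad
\int_0^{t_1}e\lesssim\delta,\qquad\int_0^{t_1}e^2\lesssim\delta^2\eps^2 .
\end{equation}

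In the variables $\Xi=(X,v/\eps^2,z/\eps)$, the model~\eqref{model} takes the form $\dot\Xi=\eps^2\mathcal F(\Xi)$. The field $\mathcal F$ is Lipschitz, uniformly in $\eps$, on the convex set defined by the first three conditions in~\eqref{boot}. Integrate~\eqref{Xeq}, \eqref{veq} and~\eqref{zeq} in time. After one integration by parts, \eqref{variation} shows that the oscillating terms contribute $O(\eps^4)$ to $v$ and $O(\eps^3)$ to $z$. The other errors are controlled by~\eqref{rfinal}. Thus
\[
\Xi(t)=\Xi^\circ(0)+\eps^2\int_0^t\mathcal F(\Xi(s))\,ds+O(\delta),
\]
and Gronwall's inequality gives $|\Xi-\Xi^\circ|\lesssim\delta$.

For small $\delta_0$, this bound, \eqref{variation} and~\eqref{rfinal} strictly improve every condition in~\eqref{boot}. They also keep $\|w\|_\infty$ and $\la\bm w,Y_j\ra$ of size $O(\eps)$, so the coordinates can be continued. Hence we may take $t_1=t_*$. Estimate~\eqref{concl1} follows from $|\Xi-\Xi^\circ|\lesssim\delta$ and~\eqref{Xeq}. Estimate~\eqref{concl2} follows from $\|w_*\|_\infty\lesssim\eps^2+\|\bm r\|$. This proves Theorem~\ref{main}. \done

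\section{The Road Ahead: What Is Still Missing}

For slow, well-separated, weakly excited $\phi^4$ kinks, the two requests of~\cite{kg} now have an answer. System~\eqref{model} includes radiation, has no adjustable parameter, and comes with an error bound. It also shows why the two-mode variational method fails here. Localized trial functions cannot carry an interaction that is independent of distance, and the field has one at leading order.

The collision itself remains open. At separations of order one our small parameter is lost, and the theorem says nothing about the critical velocity or the bounce windows of~\cite{csw}. Nor does it reach infinite times. We have not proved that the outgoing pairs of Corollary~\ref{windows} separate forever, or that the incoming ones eventually collide.

Two extensions look more accessible. For gaps of order $\eps^{-2}$, the travel time of the waves should turn~\eqref{model} into a delay equation. For kinks that reflect radiation, or that have several internal modes, one expects multiple scattering and several competing wavelengths. Our linear estimate relies on the transparency of the $\phi^4$ kink, so a replacement for it would be the first step.

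\end{document}
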